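\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\Pow}{\mathrm{Pow}}

\title{Reflection without excluded middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether intuitionistic Zermelo--Fraenkel set theory proves the reflection principle. We give a partial solution: it does, provided that every set lies in some $V_\alpha$ with $\alpha$ trichotomous. More generally, it suffices that the universe has a rank function in a suitable local sense. We also show that the existence of such a rank function is not provable.
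\end{abstract}

\maketitle

\section{Introduction}

The reflection theorem of L\'evy and Montague says that, as far as finitely many formulas can tell, the universe of sets looks like one of its levels $V_\alpha$. Over the other axioms of $\ZF$ it is equivalent both to Collection and to Replacement. The implications from Reflection to Collection and from Collection to Replacement are intuitionistically valid. The usual proofs of their converses are not, because they select the least level at which a witness appears.

Friedman and \v{S}\v{c}edrov \cite{FS} showed that, intuitionistically, Replacement does not imply Collection. The standard intuitionistic set theory $\IZF$ therefore takes Collection as an axiom. Whether it proves Reflection is unknown. Lubarsky records the problem in \cite[Section 4]{L}, where he refutes Reflection in a model that has Subset Collection in place of Power Set. Without Power Set, Reflection can fail classically as well \cite{FGK}.

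One might hope to rescue the classical proof by stating the foundation axiom in von Neumann's form, with ordinals that are linearly ordered:
\begin{description}
\item[Trichotomous Ranks (TR)] Every set belongs to $V_\alpha$ for some trichotomous ordinal $\alpha$.
\end{description}
This axiom holds in every Heyting-valued model over $\ZF$, so it does not imply excluded middle. But it does not provide least witnesses either. Two trichotomous ordinals need not be comparable, and an inhabited class of them need not have a least element. Collection allows us to take any number of steps towards a reflecting set, but none of these steps is canonical, and so there is no evident way of passing to the limit.

For this reason we will work downwards. We start with a large set and repeatedly delete the elements for which it lacks witnesses. By Collection, for any prescribed number of rounds there is a starting set in which a given element survives that long. The main point is that the number of rounds needed to reach a fixed point can be bounded \emph{independently of the starting set}. To prove this we compare the stages of the process in the classical logics which the negative translation provides, one for each truth value. In each of them the relevant invariant can drop only finitely often, and by Power Set all these finite counts together range over a single set.

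Our results are the following.
\begin{enumerate}
\item $\IZF + \mathrm{TR}$ proves Reflection. In particular, Reflection follows from a positive form of Hartogs' lemma.
\item More generally, Reflection holds whenever there is what we will call a \emph{local rank}.
\item If $\ZF$ is consistent, then $\IZF$ does not prove that there is a local rank.
\end{enumerate}
The first two use no choice principle, and they contain the classical theorem as a special case. As far as we know, no such derivation of Reflection has appeared in the literature. They fall short of a full solution: the problem for $\IZF$ itself remains open, and (3) shows that it cannot be solved by verifying the hypothesis of (2).

The paper is organised as follows. Section 2 fixes the axioms and explains how to reason classically at a truth value. In Section 3 we define local ranks and construct one from TR. Section 4 contains the deletion argument, from which we derive Reflection in Section 5. In Section 6 we build a model without a local rank, and Section 7 lists some remaining questions.

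\section{Set-theoretic preliminaries}

In this section we collect the notation and the logical tools that we need. Until the end of Section 5 we work in $\IZF$. This theory is based on intuitionistic logic, and its axioms are Extensionality, Pairing, Union, Infinity and Power Set, together with the schemes of Separation, Set Induction and Collection:
\[ (\forall x \in a)\, \exists y\, \varphi \ \to\ \exists b\, (\forall x \in a)\, (\exists y \in b)\, \varphi. \]
By Separation, for any $a$ and $\varphi$ there is a set $b$ containing a witness for each $x \in a$ that has one. We refer to this as Collection too. We write $\Omega = \Pow(\{0\})$ and identify $p \in \Omega$ with the proposition $0 \in p$. Every formula is equivalent to an element of $\Omega$, its truth value.

For any set $x$ we define, by recursion,
\[ V_x = \bigcup_{y \in x} \Pow(V_y). \]
Set Induction shows that $V_x$ is transitive, that $x \subseteq V_x$, and that $V_x = V_{\mathrm{rk}(x)}$. If $y \in x$ or $y \subseteq x$, then $V_y \subseteq V_x$. An \emph{ordinal} is a transitive set of transitive sets. It is \emph{trichotomous} if any two of its elements $\beta, \gamma$ satisfy $\beta \in \gamma \lor \beta = \gamma \lor \gamma \in \beta$. Elements and successors of trichotomous ordinals are again trichotomous ordinals.

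The scheme that concerns us is:
\begin{description}
\item[Reflection] For all formulas $\varphi_1, \ldots, \varphi_k$ and every set $a$ there is an ordinal $\alpha$ such that $a \in V_\alpha$ and $\varphi_i(\vec z) \leftrightarrow \varphi_i^{V_\alpha}(\vec z)$ for all $i$ and all $\vec z \in V_\alpha$.
\end{description}
The reflecting ordinal is not required to be trichotomous.

\begin{lemm} \label{collision}
If $T$ is transitive, $\beta \in \gamma$ and $T \cap V_\beta = T \cap V_\gamma$, then $T \subseteq V_\beta$.
\end{lemm}
\begin{proof}
We use Set Induction on $z \in T$. If $z \subseteq V_\beta$, then $z \in V_\gamma$, and hence $z \in V_\beta$.
\end{proof}

\begin{rema} \label{hartogs}
By \emph{Hartogs' lemma} we will mean the statement that for every set $A$ there is a trichotomous ordinal $\alpha$ such that for every $f: \alpha \to A$ there are $\beta \in \gamma \in \alpha$ with $f(\beta) = f(\gamma)$. It implies TR: apply it to the map $\beta \mapsto T \cap V_\beta \in \Pow(T)$ and use Lemma \ref{collision}.

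It holds in the Heyting-valued model \cite{G} given by any complete Heyting algebra $H$ over $\ZF$. Indeed, given a name $A$, take $\alpha = \check\lambda$, where $\lambda$ does not inject into the set of functions $\mathrm{dom}(A) \to H$. For any name $f$, two distinct ordinals $\beta < \lambda$ then determine the same function $a \mapsto \| (\check\beta, a) \in f \|$. In realizability toposes, on the other hand, all trichotomous ordinals inject into a single set \cite{BL}, so Hartogs' lemma fails there.
\end{rema}

We now turn to the negative translation relative to a truth value. This device is due to Friedman \cite{F} and Dragalin; in topos theory it corresponds to covering a topos by its Boolean subtoposes (see \cite[A4.5]{J}). For $p \in \Omega$ we write $j_p \varphi$ for $(\varphi \to p) \to p$.

\begin{defi}
A \emph{local statement} is built by means of the usual connectives and quantifiers from atoms $[\varphi]$, one for each formula $\varphi$ of set theory. Its translation $\Phi^p$ is given by
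\[ [\varphi]^p = j_p\varphi, \quad \bot^p = p, \quad (\Phi \lor \Psi)^p = j_p(\Phi^p \lor \Psi^p), \quad (\exists x\, \Phi)^p = j_p \exists x\, \Phi^p, \]
and commutes with $\land$, $\to$ and $\forall$. If $\Phi^p$ is true, we say that $\Phi$ \emph{holds at $p$}.
\end{defi}

Note that the formula inside the brackets is not translated.

\begin{lemm} \label{local} Let $p \in \Omega$.
\begin{enumerate}
\item Classical predicate logic is valid at $p$, with $[x = y]$ as equality.
\item If $\varphi$ is true, then $[\varphi]$ holds at $p$. At $p$ the brackets commute with $\bot$, $\land$, $\lor$ and $\exists$, and $[\forall x (\varphi \to \psi)]$ implies $\forall x([\varphi] \to [\psi])$.
\item For every set $a$ there is a subset $b \subseteq a$ such that $\forall x ([x \in b] \leftrightarrow [x \in a] \land \Phi)$ holds at $p$.
\item For every set $a$ there is a set $b$ such that at $p$
\[ \forall x\, \big( [x \in a] \land \exists y\, \Phi \to \exists y\, ([y \in b] \land \Phi) \big). \]
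\item Induction on $\omega$ and along the relation $[x \in y]$ hold at $p$ for all local statements.
\item If $[\varphi]$ holds at every $q \in \Omega$, then $\varphi$ is true.
\end{enumerate}
\end{lemm}
\begin{proof}
The operation $j_p$ is inflationary and idempotent and preserves conjunctions, and $j_p \Phi^p \leftrightarrow \Phi^p$ for all $\Phi$. This gives (1) and (2), as for the ordinary negative translation. It also shows that $j_p\varphi \to \Phi^p$ is equivalent to $\varphi \to \Phi^p$. Hence (3), (4) and (5) follow by applying Separation, Collection and the two induction principles to $\Phi^p$. For (6), let $q$ be the truth value of $\varphi$.
\end{proof}

When we argue at $p$, we use the following conventions. Membership means $[x \in y]$, and a \emph{class} is given by a local statement. A class is \emph{bounded} if all its members belong to one set. By (4), a union of bounded classes indexed by the elements of a set is bounded. The class of all sets is unbounded, because $\lnot[u \in u]$. Extensionality may fail at $p$, and we will not use it there.

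\section{Local ranks}

In this section we isolate the property of the universe on which our proof rests, and we show that it follows from TR.

\begin{defi}
A \emph{local rank} is a local statement $x \leq y$, possibly containing $p$ and other parameters, such that the following hold at every $p \in \Omega$:
\begin{itemize}
\item[(R1)] $\leq$ is a total preorder on the class of all sets.
\item[(R2)] For every $y$ the class $\{x : x \leq y\}$ is bounded.
\item[(R3)] Every inhabited set has a $\leq$-least element.
\end{itemize}
We write $x < y$ for $\lnot (y \leq x)$.
\end{defi}

By (R2) and Lemma \ref{local}(3), every inhabited class then has a least element at $p$.

Given TR, one would like to rank $x$ by the least order type of an $\alpha$ with $[x \in V_\alpha]$. But the order type of $\alpha$ at $p$ does not determine $V_\alpha$, so there is no reason why (R2) should hold. We will ask instead that $x$ belongs to $V_\alpha$ for \emph{all} sufficiently long $\alpha$.

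For the rest of this section we argue at $p$, and $\alpha, \beta, \gamma$ range over the class given by $[\alpha \text{ is a trichotomous ordinal}]$. The elements of such an $\alpha$ are well-ordered by membership. Maps and isomorphisms are understood locally, as sets of pairs which have the required properties at $p$.

\begin{lemm} \label{long}
Assume TR. Then at $p$, for every set $B$ there is an $\alpha$ which does not inject into $B$.
\end{lemm}
\begin{proof}
Let $r \in \Pow(B \times B)$ be transitive and well-founded, and let $b \in B$. Write $C(r,b)$ for the class of those $\alpha$ which are order-isomorphic to the set of $r$-predecessors of $b$. We claim that there is a set $z$ which lies outside $V_\alpha$ for all $\alpha$ in $C(r,b)$.

We use induction along $r$. By Lemma \ref{local}(4) there is a set $z$ which contains a suitable $z'$ for every $r$-predecessor $b'$ of $b$. Suppose that $[z \in V_\alpha]$ with $\alpha$ in $C(r,b)$. Then $[z \subseteq V_\beta]$ for some element $\beta$ of $\alpha$. This $\beta$ is in $C(r,b')$ for some predecessor $b'$, and the corresponding $z'$ belongs to $V_\beta$. This contradiction proves the claim.

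Now let $Z$ contain such a $z$ for every pair $(r,b)$, and use TR to find $\alpha$ with $[Z \in V_\alpha]$. As $V_\alpha$ is transitive, $\alpha$ lies in none of the classes $C(r,b)$. Therefore $\alpha \cup \{\alpha\}$ does not inject into $B$.
\end{proof}

\begin{prop} \label{TRrank}
TR implies that there is a local rank.
\end{prop}
\begin{proof}
We argue at $p$. Write $\alpha \trianglelefteq \alpha'$ if $\alpha$ is isomorphic to an initial segment of $\alpha'$. The comparison theorem for well-orders needs only classical logic and separation on products of sets. So $\trianglelefteq$ is a total preorder in which every inhabited class has a least element. For a set $x$ put
\[ U(x) = \{ \alpha : [x \in V_{\alpha'}] \text{ for all } \alpha' \trianglerighteq \alpha \}. \]
This class is upwards closed. To see that it is inhabited, take $T$ with $[T \text{ is transitive and } x \in T]$, and use Lemma \ref{long} to find an $\alpha$ which does not inject into $\Pow(T)$. If $\alpha' \trianglerighteq \alpha$, then $\beta \mapsto T \cap V_\beta$ is not injective on $\alpha'$. By trichotomy, $\alpha'$ has elements $\beta, \gamma$ with $[\beta \in \gamma]$ and $[T \cap V_\beta = T \cap V_\gamma]$. Lemma \ref{collision} gives $[x \in V_\beta]$, and so $[x \in V_{\alpha'}]$. Hence $\alpha$ is in $U(x)$.

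Define $x \leq y$ to mean that $U(y)$ is contained in $U(x)$. This amounts to comparing the $\trianglelefteq$-least elements of $U(x)$ and $U(y)$, so (R1) and (R3) hold. If $\alpha$ is in $U(y)$, then every $x \leq y$ belongs to $V_\alpha$, which gives (R2).
\end{proof}

\section{Closing off under a relation}

Throughout this section we assume that a local rank $\leq$ is given. Our aim is to prove the following result.

\begin{theo} \label{closure}
Let $R$ be a formula such that $\forall x\, \exists y\, R(x,y)$. Then every set $x_0$ belongs to a set $c$ such that
\begin{enumerate}
\item for every $x \in c$ there is a $y \in c$ with $R(x,y)$,
\item for all $x, x' \in c$ there is a $y \in c$ with $x \in y$ and $x' \in y$.
\end{enumerate}
\end{theo}

We begin by turning the local rank into two relations of ordinary set theory.

\begin{defi}
We write $x \prec y$ if, at every $p \in \Omega$, all $x' \leq x$ belong to $y$. We write $\xi \ll \zeta$ if $\xi \prec \xi'$ for some $\xi' \in \zeta$.
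\end{defi}

\begin{lemm} \label{dominate}
If $x \prec y$, then $x \in y$, and $x \prec y'$ for all $y' \supseteq y$. For every $x$ there is a $y$ with $x \prec y$. For every set $b$ there is a $\zeta$ such that $\xi \ll \zeta$ for all $\xi \in b$.
\end{lemm}
\begin{proof}
The first sentence follows from parts (6) and (2) of Lemma \ref{local}. For the second, let $\Phi(b)$ be the local statement that all $x' \leq x$ belong to $b$. By (R2) we have $j_p \exists b\, \Phi^p(b)$ for every $p$. Collection over $\Omega$ yields a set $B$ such that $j_p (\exists b \in B)\, \Phi^p(b)$ for every $p$. Then $j_p \Phi^p(\bigcup B)$, and hence $\Phi^p(\bigcup B)$, for every $p$. So $x \prec \bigcup B$. The last sentence follows from the second by Collection.
\end{proof}

The next lemma is a pigeonhole principle. It will supply the number of rounds in the deletion process.

\begin{lemm} \label{pigeon}
Let $A$ be a set and $p \in \Omega$. Then at $p$ there is a set $\Theta$ with $[\Theta \text{ is transitive}]$ such that, whenever $[\pi: \Theta \to A]$, there are elements $\xi, \zeta$ of $\Theta$ with $[\xi \ll \zeta]$ and $[\pi(\xi) = \pi(\zeta)]$.
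\end{lemm}
\begin{proof}
We argue at $p$ and refer to the elements of $A$ as colours. Call a colouring $\pi: \Theta \to A$ \emph{bad} if it has no pair $\xi, \zeta$ as in the statement. Suppose that every transitive set has a bad colouring.

An element of $\Theta$ is \emph{first} for $\pi$ if it is $\leq$-least among the elements of its colour. The colouring \emph{induces} a relation on $A$: the colour $a'$ precedes $a$ if both occur and the first elements of colour $a'$ lie strictly below those of colour $a$. This relation is well-founded, and it is represented by an element of $\Pow(A \times A)$.

For $r \in \Pow(A \times A)$ and $a \in A$, let $E(r,a)$ be the class of all $z$ for which there is a bad colouring $\pi: \Theta \to A$ such that $\pi$ induces $r$, the set $\Theta$ contains all $z' \leq z$, and $z$ is a first element of colour $a$. We claim that $E(r,a)$ is bounded.

We may assume that $r$ is well-founded, since otherwise the class is empty, and use induction along $r$. By the induction hypothesis there is a set $b$ containing $E(r,a')$ for all $r$-predecessors $a'$ of $a$. Choose $\zeta$ with $[\xi \ll \zeta]$ for all $\xi$ in $b$. Let $z$ be in $E(r,a)$, as witnessed by $\pi: \Theta \to A$, and suppose that $\zeta < z$. Then $\zeta$ belongs to $\Theta$ and its colour $a'$ precedes $a$. A first element $\xi$ of colour $a'$ lies in $E(r,a')$, and hence in $b$. So $[\xi \ll \zeta]$, although $\pi$ is bad. It follows that $z \leq \zeta$ for all $z$ in $E(r,a)$, and the claim follows from (R2).

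Now let $b$ contain all the classes $E(r,a)$, and again choose $\zeta$ with $[\xi \ll \zeta]$ for all $\xi$ in $b$. Take a transitive set containing all $z \leq \zeta$, and a bad colouring of it. A first element $\xi$ with the same colour as $\zeta$ belongs to $b$, and this is a contradiction.
\end{proof}

We now fix $R$ as in Theorem \ref{closure} and describe the deletion process. Let $Q(x,u)$ be the formula
\[ x \prec u \ \land\ (\exists y \in u)\, x \prec y \ \land\ (\exists y \in u)\, R(x,y). \]
By Lemma \ref{dominate}, it is preserved when $u$ is enlarged, it implies $x \in u$, and every $x$ satisfies it for some $u$. So
\[ \Gamma(u) = \{ x \in u : Q(x,u) \} \]
is a monotone operation on sets. For arbitrary sets $w$ and $\xi$ we define, by recursion on $\xi$,
\[ w_\xi = \{ x \in w : (\forall \eta \in \xi)\ x \in \Gamma(w_\eta) \}. \]
If $\eta \in \xi$, then $w_\xi \subseteq \Gamma(w_\eta) \subseteq w_\eta$. By Set Induction, $w \subseteq w'$ implies $w_\xi \subseteq w'_\xi$.

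\begin{lemm} \label{survive}
For all $\xi$ and $x$ there is a set $w$ with $x \in w_\xi$.
\end{lemm}
\begin{proof}
We use Set Induction on $\xi$. Given $x$, choose $u$ with $Q(x,u)$. For all $\eta \in \xi$ and $z \in u$ there is a $w'$ with $z \in w'_\eta$. Collect such sets $w'$, and let $w$ be their union together with $x$. For every $\eta \in \xi$ we have $u \subseteq w_\eta$, and so $x \in \Gamma(w_\eta)$.
\end{proof}

It remains to find colours which detect that the process has stopped. What matters is that the set of colours does not depend on $w$.

Fix $w$ and argue at $p$. For a set $u$, let $I(u)$ be the class of those $x$ such that all $x' \leq x$ belong to $u$. If $m$ is a least set outside $u$, then $I(u) = \{x : x < m\}$. So any two such classes are comparable under inclusion, and any inhabited class of sets $u$ has a member for which $I(u)$ is smallest. Because of the first conjunct of $Q$, we have at $p$ the inclusions
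\begin{equation} \label{sandwich}
\Gamma(u) \subseteq I(u) \subseteq u.
\end{equation}
Call $\rho$ a \emph{record} if $I(w_\rho)$ is properly contained in $I(w_\eta)$ for every $\eta < \rho$. Let $D_w(n,\xi)$ be the local statement that there is a strictly increasing sequence of $n$ records, all of which are $\leq \xi$. Returning to ordinary set theory, we put
\[ \pi_w(\xi) = \{ (p,n) \in \Omega \times \omega : D_w(n,\xi) \text{ holds at } p \}. \]

\begin{lemm} \label{stop}
If $\xi \prec \xi' \in \zeta$ and $\pi_w(\xi) = \pi_w(\zeta)$, then $\Gamma(w_{\xi'}) = w_{\xi'}$.
\end{lemm}
\begin{proof}
We know that $w_\zeta \subseteq \Gamma(w_{\xi'}) \subseteq w_{\xi'}$. By Lemma \ref{local}(6) it is therefore enough to show that, at an arbitrary $p$, every element of $w_{\xi'}$ belongs to $w_\zeta$. So we argue at $p$.

First, there cannot be strictly increasing sequences of records of every finite length. Suppose that there were. For $n \geq 1$, call $\rho$ \emph{$n$-minimal} if it is least among the last terms of such sequences of length $n$. Among the sets which are $n$-minimal for some $n$, choose $\rho$ with $I(w_\rho)$ smallest. Say that it is $n$-minimal, and let $\rho'$ be $(n+1)$-minimal. In a sequence of length $n+1$ ending in $\rho'$, the preceding term is $\geq \rho$. So $\rho < \rho'$, and as $\rho'$ is a record, $I(w_{\rho'})$ is properly contained in $I(w_\rho)$. This contradicts the choice of $\rho$.

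Next, there is no record $\rho$ with $\xi < \rho \leq \zeta$. Otherwise, by appending $\rho$, we see that $D_w(n,\xi)$ implies $D_w(n+1,\zeta)$. Since $\pi_w(\xi) = \pi_w(\zeta)$, the latter is equivalent to $D_w(n+1,\xi)$. By induction $D_w(n,\xi)$ would hold for all $n$, which we have just excluded.

Now let $\eta$ be least such that $I(w_\eta) \subseteq I(w_\zeta)$. Then $\eta$ is a record and $\eta \leq \zeta$, so $\eta \leq \xi$. Since $\xi \prec \xi'$, we obtain $[\eta \in \xi']$. Using (\ref{sandwich}), we conclude that at $p$
\[ w_{\xi'} \subseteq \Gamma(w_\eta) \subseteq I(w_\eta) \subseteq I(w_\zeta) \subseteq w_\zeta. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
We first show that there is a set $c$ with $x_0 \in c = \Gamma(c)$. By Lemma \ref{local}(6) it suffices to prove this statement, enclosed in brackets, at an arbitrary $p$.

At $p$, let $\Theta$ be given by Lemma \ref{pigeon} for $A = \Pow(\Omega \times \omega)$. By Lemma \ref{survive} there is a $w$ with $[x_0 \in w_\Theta]$. The restriction of $\pi_w$ to $\Theta$ is a function into $A$, so there are $\xi$, $\xi'$ and $\zeta$ with
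\[ [\, \xi \prec \xi' \in \zeta \in \Theta \ \land\ \pi_w(\xi) = \pi_w(\zeta) \,]. \]
Lemma \ref{stop} is a theorem of ordinary set theory, so we may apply it inside the brackets. It gives $[\Gamma(w_{\xi'}) = w_{\xi'}]$. By transitivity $[\xi' \in \Theta]$, and hence $[x_0 \in w_{\xi'}]$. This is what we had to show.

Any such $c$ satisfies (1), by the definition of $Q$. For (2), let $x, x' \in c$ and choose $y, y' \in c$ with $x \prec y$ and $x' \prec y'$. At any $p$ we have $x' \leq x$ or $x \leq x'$. In the first case $x$ and $x'$ both belong to $y$, and in the second they both belong to $y'$. So $[(\exists z \in c)(x \in z \land x' \in z)]$ holds at every $p$, and Lemma \ref{local}(6) applies once more.
\end{proof}

\section{The reflection principle}

We can now prove our main results. Universal quantifiers cannot be reduced to existential ones by negation, so we close off under witnesses for every truth value that a formula can take.

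\begin{theo} \label{main}
In $\IZF$, the existence of a local rank implies Reflection.
\end{theo}
\begin{proof}
Let $\varphi_1, \ldots, \varphi_k$ and $a$ be given. Let $R(x,y)$ say that for each subformula of the form $\exists v\, \psi(\vec z, v)$ or $\forall v\, \psi(\vec z, v)$, all $\vec z \in V_x$ and all $r \in \Omega$,
\[ \exists v\, (\psi(\vec z, v) \leftrightarrow r) \ \to\ (\exists v \in V_y)\, (\psi(\vec z, v) \leftrightarrow r). \]
By Collection, and because $y \subseteq V_y$, we have $\forall x\, \exists y\, R(x,y)$. Let $c$ be given by Theorem \ref{closure} for $x_0 = \{a\}$, and put
\[ M = \bigcup_{x \in c} V_x. \]
Then $a \in M$, and $M = V_\alpha$ for $\alpha = \mathrm{rk}(\bigcup c)$. By clause (2) of that theorem, any finite tuple $\vec z$ from $M$ lies in a single $V_x$ with $x \in c$. By clause (1), for every set $v$ there is then a $v' \in M$ with $\psi(\vec z, v) \leftrightarrow \psi(\vec z, v')$: take $r$ to be the truth value of $\psi(\vec z, v)$. Hence the quantifier in front of $\psi(\vec z, v)$, whether existential or universal, may be restricted to $M$. The result follows by induction on subformulas.
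\end{proof}

\begin{coro}
$\IZF + \mathrm{TR}$ proves Reflection, and so does $\IZF$ with Hartogs' lemma.
\end{coro}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{TRrank} and Remark \ref{hartogs}.
\end{proof}

Aczel's Relation Reflection Scheme \cite{A} says that if $X$ and $R$ are classes with $(\forall x \in X)(\exists y \in X)\, R(x,y)$, then every subset of $X$ is contained in a subset $b \subseteq X$ with $(\forall x \in b)(\exists y \in b)\, R(x,y)$.

\begin{coro}
$\IZF + \mathrm{TR}$ proves the Relation Reflection Scheme. Over this theory, dependent choice for sets implies dependent choice for classes.
\end{coro}
\begin{proof}
Choose $V_\alpha$ containing the given subset and the parameters, and reflecting $(\exists y \in X)\, R(x,y)$ and its subformulas. Put $b = X \cap V_\alpha$. For the second statement, apply dependent choice to $b$.
\end{proof}

\section{A model without a local rank}

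It is natural to ask whether the hypothesis of Theorem \ref{main} is automatically satisfied. In this section we show that it is not. We use a Kripke model with two nodes, whose lower node is a permutation model in the sense of Fraenkel and Mostowski. The elements of the upper node play the role of the atoms.

We work classically, assume that $\ZF$ is consistent, and fix a countable recursively saturated model $N$ of $\mathbf{ZFC}$. The letters $\alpha, \beta$ now denote ordinals of $N$, and $V_\alpha$ is computed in $N$. The following lemma adapts a back-and-forth argument for models of arithmetic due to Kotlarski, Smory\'nski and Vencovsk\'a (see \cite{KS}).

\begin{lemm} \label{squeeze}
For every $\alpha$ there is a $\beta$ such that every element of $N$ is sent into $V_\beta$ by some automorphism of $N$ which fixes $V_\alpha$ pointwise.
\end{lemm}
\begin{proof}
By classical reflection and recursive saturation there is a $\beta > \alpha$ such that $V_\beta$ is an elementary submodel of $N$. Let $W \subseteq V_\beta$ be the union of the $V_{\alpha + n}$ for standard $n$; it is closed under pairing. Write $\vec a \equiv \vec b$ if these tuples satisfy the same formulas with parameters from $W$.

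Suppose that $\vec a \equiv \vec b$ and $c \in N$. Consider the recursive type in $v$ consisting of all the formulas
\[ (\forall u \in V_{\alpha + n})\, \big( \varphi(\vec a, c, u) \leftrightarrow \varphi(\vec b, v, u) \big). \]
It is finitely satisfiable, because $V_{\alpha+n}$ and $\{ u \in V_{\alpha+n} : \varphi(\vec a, c, u) \}$ are elements of $W$. So there is a $d$ with $(\vec a, c) \equiv (\vec b, d)$. If the tuples are empty, we may add $v \in V_\beta$ to the type, by elementarity. Starting from such a pair $c \equiv d$ and going back and forth, we obtain an automorphism which sends $c$ to $d$ and preserves types over $W$. It fixes $W$ pointwise.
\end{proof}

By recursion, a \emph{name} is a pair $x = (x^+, x^-)$, where $x^+ \in N$ and $x^-$ is a set of names $y$ with $N \models y^+ \in x^+$. An automorphism $g$ of $N$ acts on names by $gx = (gx^+, \{ gy : y \in x^- \})$. A name is \emph{symmetric} if there is an $e \in N$ such that every automorphism fixing $e$ fixes the name. Let $K$ be the class of hereditarily symmetric names.

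Our Kripke model has nodes $0 < 1$. The structure at $1$ is $N$. The domain at $0$ is $K$, where equality is identity and $y$ is an element of $x$ if $y \in x^-$. The transition map is $x \mapsto x^+$. Forcing at $0$ is invariant under the automorphisms of $N$.

\begin{prop}
This is a model of $\IZF$.
\end{prop}
\begin{proof}
All axioms hold at $1$. At $0$, Extensionality is immediate, and Set Induction follows by induction on names. The sets required by Pairing, Union, Infinity, Power Set and Separation have as first components the corresponding sets of $N$. Their second components are, respectively,
\begin{gather*}
\{x, y\}, \qquad \textstyle\bigcup_{y \in x^-} y^-, \qquad \{ \check n : n \in \omega \}, \\
\{ y \in K : N \models y^+ \subseteq x^+ \text{ and } y^- \subseteq x^- \}, \qquad \{ y \in x^- : 0 \Vdash \varphi(y) \},
\end{gather*}
where $\check n = (n^N, \{ \check m : m < n \})$. Each of these names is fixed by every automorphism which fixes the parameters, so it belongs to $K$.

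For Collection, suppose that $0 \Vdash (\forall x \in a)\, \exists y\, \varphi(x,y,\vec z)$. Choose $\alpha$ such that $V_\alpha$ contains the first components of $a$ and $\vec z$. By induction on names, an automorphism fixing $V_\alpha$ pointwise fixes $\vec z$ and every $x \in a^-$. Take $\beta$ as in Lemma \ref{squeeze}, and increase it so that $V_\beta$ is a collecting set for this instance in $N$. Applying automorphisms to witnesses, we see that every $x \in a^-$ has a witness $y \in K$ with $y^+ \in V_\beta$. By Collection in the metatheory, such witnesses occur before some stage $\lambda$ of the recursion defining names. Then
\[ b = \big( V_\beta,\ \{ y \in K : y \text{ occurs before stage } \lambda \text{ and } y^+ \in V_\beta \} \big) \]
is fixed by every automorphism fixing $\beta$, and $0 \Vdash (\forall x \in a)(\exists y \in b)\, \varphi(x,y,\vec z)$.
\end{proof}

\begin{theo}
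No formula with parameters from $K$ is forced at $0$ to define a local rank. So, if $\ZF$ is consistent, $\IZF$ does not prove that there is a local rank.
\end{theo}
\begin{proof}
The truth value $p = (1^N, \emptyset)$ is forced at $1$ but not at $0$. Therefore $0 \Vdash \Phi^p$ holds precisely when $\Phi$ is classically true in $K$, with $[\varphi]$ read as $0 \Vdash \varphi$. A local rank would thus give a total preorder $\leq$ on $K$. It would be invariant under the stabiliser $H$ of some $e \in N$, chosen so that $H$ fixes the parameters.

Every nonempty $H$-invariant class $C \subseteq K$ has a least element. Indeed, take $x \in C$ and use (R2) to find $b \in K$ such that $b^-$ contains all $x' \leq x$. Then $(b^+, C \cap b^-)$ belongs to $K$, and (R3) applies to it. Now the class of those $x$ with $gx < x$ for some $g \in H$ is $H$-invariant and has no least element, so it is empty. It follows that $gx \leq x$ for all $x \in K$ and $g \in H$.

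Choose $\alpha$ with $e \in V_\alpha$, take $\beta$ as in Lemma \ref{squeeze}, and put $x = (\beta, \emptyset)$. By (R2), the $H$-orbit of $x$ is contained in $b^-$ for some $b \in K$. There is a $g \in H$ with $gb^+ \in V_\beta$. Since $g^{-1}x \in b^-$, we obtain $N \models \beta \in gb^+ \in V_\beta$, which is impossible.
\end{proof}

\section{Conclusion and open questions}

We have seen that Reflection does not need least witnesses: it is enough to have ranks at each truth value separately. We end with three questions.

\begin{enumerate}
\item Does $\IZF$ prove Reflection? By Theorem \ref{main}, a countermodel cannot have a local rank. Section 6 shows that this necessary condition can be met, but we do not claim that Reflection fails in the model constructed there.
\item Does the Relation Reflection Scheme imply Reflection over $\IZF$? It yields clause (1) of Theorem \ref{closure}, whereas our proof of Reflection also uses clause (2).
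\item Can TR be replaced by the Bourbaki--Witt principle? That principle prevents the trichotomous ordinals from forming a set \cite{BL}, but it is not clear that this suffices: Proposition \ref{TRrank} needs them to be long at every truth value.
\end{enumerate}

\end{document}
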